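\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\mathsf u}
\newcommand{\sw}{\mathsf w}
\newcommand{\se}{\mathsf e}
\newcommand{\scal}[2]{\langle{#1}\mid{#2}\rangle}
\newcommand{\menge}[2]{\big\{{#1}~\big|~{#2}\big\}}
\DeclareMathOperator{\lmo}{LMO}
\DeclareMathOperator{\dist}{dist}
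\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\Argmin}{Argmin}

\title{The Oracle Complexity of Conditional Gradient Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the oracle complexity of minimizing a smooth, possibly
nonconvex function over an intersection of $m\geq2$ compact convex sets,
each accessed through its own linear minimization oracle (LMO). Finding a
point within distance $\delta$ of every set whose Frank-Wolfe gap is at
most $\eps$ takes $\Theta(\eps^{-2})$ gradients and
$\Theta(m\eps^{-1}\delta^{-2})$ LMO calls. A single deterministic
algorithm attains both counts with no constraint qualification, and the
lower bounds hold for randomized algorithms. With one LMO call per set per
iteration, we obtain a gap of $\OO(t^{-1/2})$ at distance $\OO(t^{-1/4})$,
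or a rate of $\OO(t^{-1/3})$ for both quantities. This improves the rates
of Woodstock and Pokutta and of Harsell and Woodstock, and $t^{-1/3}$
remains optimal under a linear error bound. For convex objectives, we bound
the primal gap by $\OO(1/t^2)$ and the squared distance by $\OO(1/t)$, and
the latter rate is optimal.
\end{abstract}

\section{Introduction}

Let $f$ be a smooth real-valued function on a real Hilbert space $\HH$, and
let $C_1,\ldots,C_m$ be compact convex subsets of $\HH$ with a point in
common. This article concerns the problem
\begin{equation}\label{e:p}
\text{minimize}\;\;f(x)\quad\text{subject to}\quad
x\in C:=\bigcap_{i=1}^mC_i
\end{equation}
when $C_i$ is known only through its \emph{linear minimization oracle}
$\lmo_i$, which maps $c\in\HH$ to a point in
$\Argmin_{v\in C_i}\scal{c}{v}$. Such oracles can be far cheaper than
projections \cite{Comb21}, but oracles for the individual sets do not
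provide one for $C$. A standard example is the intersection of an $\ell_1$
ball with a nuclear norm ball \cite{Rich12}. Conditional gradient (CG /
Frank-Wolfe) \emph{splitting} algorithms call the oracles separately and
become feasible only in the limit. They must therefore be judged by two
quantities: an optimality measure, and the distance to the sets.

For convex $f$, penalty and augmented Lagrangian methods reach the rate
$\OO(1/\sqrt t)$ after $t$ iterations \cite{Yurt18,Yurt19}, and faster
rates are known under further hypotheses \cite{Gide18}. The nonconvex case
was first treated by Woodstock and Pokutta \cite{Wood25}. Their split
conditional gradient (SCG) algorithm takes CG steps on a penalized problem
in a product space, and their main theorem bounds the average Frank-Wolfe
gap of the penalized problems by $\OO(\ln t/\sqrt t)$. This also bounds the
gap of \eqref{e:p} from above. However, the penalty parameter grows like
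$\ln t$, so the resulting bound on the distance to the sets is only
$\OO(1/\sqrt{\ln t})$. They ask whether the logarithm in their rate can be
removed, whether optimality and feasibility can be given separate rates,
and whether $\OO(1/t)$ is attainable for convex $f$ with no extra
assumption.

Subsequent work has changed the parameters of SCG. Halbey et al.\
\cite{Halb25} obtain $\OO(1/\sqrt t)$ for the penalized primal gap in the
convex case. In the nonconvex case, Silveti-Falls, Molinari, and Woodstock
\cite{Silv26} obtain $\OO(t^{-1/4})$ for both the gap of \eqref{e:p} and
the infeasibility. The best rate known to us is due to Harsell and
Woodstock \cite{Hars26}, who bound both quantities by
$\OO(\sqrt{\ln t}/t^{1/3})$ along a subsequence, assuming that the relative
interiors of the sets intersect. We know of no matching lower bound in the
literature.

We settle the worst-case complexity of \eqref{e:p}. Suppose that the sets
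lie in a ball of diameter $D$ on which $\nabla f$ is $L$-Lipschitz. For a
target gap $\eps$ and a target distance $\delta$, put
\begin{equation}\label{e:kr}
\kappa=LD^2/\eps\quad\text{and}\quad\rho=D/\delta.
\end{equation}
For $m\geq2$, and for all $\kappa$ and $\rho$ above an absolute constant,
we prove that
\begin{equation}\label{e:main}
\Theta(\kappa^2)\ \text{gradient evaluations}\quad\text{and}\quad
\Theta(m\kappa\rho^2)\ \text{LMO calls}
\end{equation}
are sufficient (Theorem~\ref{t:two}) and necessary
(Theorem~\ref{t:lower}). The lower bounds apply in high dimension to all
randomized algorithms, and each holds however often the other oracle is
used. Our basic algorithm uses one gradient and one LMO call per set in
each iteration. For every $a\in[1/2,1]$, it reaches gap $\OO(t^{a-1})$ at
distance $\OO(t^{-a/2})$ (Theorem~\ref{t:nconv}). Taking $a=1/2$ removes
the logarithm from the gap bound of \cite{Wood25} and makes the feasibility
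rate polynomial. Taking $a=2/3$ gives $\OO(t^{-1/3})$ for both quantities,
with neither the logarithm nor the constraint qualification of
\cite{Hars26}. This last rate is optimal even under that qualification. For
convex $f$, we show that $\OO(1/t)$ is attainable for the primal gap and
for the squared distance, but not for the distance itself.

Our method uses the LMOs to build an outer approximation of $C$ and takes a
CG step over it. The closest antecedent is the cutting-plane method of
Jiang et al.\ \cite{Jian23} for simple bilevel problems, accelerated in
\cite{Cao24}. Applied in a product space, \cite{Jian23} already gives
$\OO(\eps^{-2}+\eps^{-1}\delta^{-2})$ iterations. However, each of those
iterations minimizes a linear function over the intersection of
$C_1\times\cdots\times C_m$ with a halfspace, an oracle that is not
available here. We instead impose the cuts on an auxiliary variable in a
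ball, so that only the plain oracles $\lmo_i$ are called. The resulting
feasibility estimate is Blackwell's approachability argument \cite{Blac56}.
CG steps have also been used to separate points from sets in \cite{Garb22}
and to intersect two sets in \cite{Brau22}, and separate counts for the two
oracles go back to \cite{LanZ16}.

Our lower bounds use several classical devices: ordered perturbations of a
maximum \cite{Nemi83}, the sparsity obstruction for LMO methods
\cite{Jagg13,Lan13}, chain-like nonconvex functions \cite{Carm20}, and
random rotations \cite{Wood17}. Recent LMO lower bounds for a single
strongly convex set appear in \cite{Grim26,Poku26}. The new element is an
instance in which the objective and the sets take turns hiding information,
so that $\Omega(\kappa)$ separation tasks, each costing $\Omega(m\rho^2)$
calls, must be solved one after another.

We next fix our notation. Section~\ref{sec:2} develops the algorithm,
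Section~\ref{sec:3} establishes its rates, and Section~\ref{sec:4} contains
the lower bounds.

\subsection{Notation, standing assumptions, and a preliminary estimate}

We write $\scal{\cdot}{\cdot}$ for the inner product of $\HH$, $B(x;r)$ for
the closed ball of center $x$ and radius $r$, and $I=\{1,\ldots,m\}$.
Throughout, $C\neq\varnothing$, and $B$ is a known closed ball of diameter
$D$ which contains every $C_i$. If the sets have diameter at most $R$, one
may take $B=B(x;2R)$ for any $x\in C_1$. The function $f\colon\HH\to\RR$ is
Fr\'echet differentiable and $\nabla f$ is $L$-Lipschitz on $B$, so
\begin{equation}\label{e:smooth}
(\forall y,z\in B)\quad
\big|f(z)-f(y)-\scal{\nabla f(y)}{z-y}\big|\leq\frac L2\|z-y\|^2.
\end{equation}
We fix a minimizer $x^*$ of $f$ over $C$ and set $h=f-f(x^*)$.

\begin{definition}
The \emph{Frank-Wolfe gap} and the \emph{violation} at $y\in\HH$ are
\[
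G(y)=\max_{v\in C}\scal{\nabla f(y)}{y-v}\quad\text{and}\quad
V(y)=\max_{i\in I}\dist_{C_i}(y).
\]
We call $y$ \emph{$(\eps,\delta)$-stationary} if $G(y)\leq\eps$ and
$V(y)\leq\delta$.
\end{definition}

The $(0,0)$-stationary points are exactly the stationary points of
\eqref{e:p}. By compactness and continuity, a sequence of
$(\eps_t,\delta_t)$-stationary points in $B$ with $\eps_t,\delta_t\to0$ has
accumulation points, all of which are stationary. As in
\cite{Jian23,Wood25}, $G$ and $h$ may be negative outside $C$. Two-sided
bounds follow from the \emph{error bound}
\begin{equation}\label{e:eb}
(\forall y\in B)\quad\dist_C(y)\leq\sigma V(y).
\end{equation}
The constraint qualification in \cite{Hars26} serves to guarantee a bound
of this type. We assume \eqref{e:eb} only in Corollary~\ref{c:eb}.

\begin{lemma}\label{l:Gh}
For every $y\in B$, $|G(y)-h(y)|\leq LD^2/2$.
\end{lemma}
\begin{proof}
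By \eqref{e:smooth}, $\scal{\nabla f(y)}{y-v}$ and $f(y)-f(v)$ differ by at
most $LD^2/2$ for each $v\in C$. Maximize both over $v\in C$.
\end{proof}

\section{Splitting constraints with outer approximations}\label{sec:2}

\subsection{Algorithm design}

In SCG, the input to $\lmo_i$ is a combination of a gradient and a
feasibility residual, and the penalty parameter sets the balance between
them. We separate these two roles. We maintain an approximate solution
$y_t\in B$ together with a witness $x_t^i\in C_i$ for each set. The oracle
$\lmo_i$ receives only the residual $x_t^i-y_t$, and its answer defines a
halfspace containing $C_i$. The gradient is used only to select a point in
the intersection of these halfspaces with $B$.

\begin{algorithm}[ht]
\caption{Conditional gradient splitting by outer approximation}
\label{alg:1}
\begin{algorithmic}[1]
\REQUIRE Points $y_0,x_0^1,\ldots,x_0^m\in B$, step sizes
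$(\gamma_t)_{t\in\NN}$ in $\left]0,1\right]$ with $\gamma_0=1$
\FOR{$t=0,1,\ldots$}
\STATE $v_t^i\leftarrow\lmo_i(x_t^i-y_t)$ for every $i\in I$
\label{a:lmo}
\STATE $H_t\leftarrow\menge{p\in B}{(\forall i\in I)\;
\scal{y_t-x_t^i}{p-v_t^i}\leq0}$\label{a:H}
\STATE Choose $p_t\in\Argmin_{p\in H_t}\scal{\nabla f(y_t)}{p}$ and set
$g_t\leftarrow\scal{\nabla f(y_t)}{y_t-p_t}$\label{a:p}
\STATE $y_{t+1}\leftarrow(1-\gamma_t)y_t+\gamma_tp_t$
\STATE $x_{t+1}^i\leftarrow(1-\gamma_t)x_t^i+\gamma_tv_t^i$ for every
$i\in I$
\ENDFOR
\end{algorithmic}
\end{algorithm}

All iterates stay in $B$. Since $\gamma_0=1$, we have $x_t^i\in C_i$ for
$t\geq1$.

\begin{remark}
Line~\ref{a:p} makes no LMO call. After translating the center of $B$ to
the origin, one may restrict $p$ to the span of $\nabla f(y_t)$ and the $m$
residuals. This leaves an explicit convex program in at most $m+1$
variables.

There is also a closed-form variant. Given convex weights
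$(\omega_i)_{i\in I}$, replace the $m$ inequalities in Line~\ref{a:H} by
their weighted average. Then $H_t$ is a ball cut by one halfspace, over
which linear minimization and projection are explicit. Averaging the proof
of Lemma~\ref{l:cut} shows that all of our upper bounds hold for this
variant, with $V^2$ replaced by $\sum_i\omega_i\dist_{C_i}^2$.
\end{remark}

\subsection{Analysis}

The set $H_t$ is large enough to contain $C$, and small enough that a step
toward any of its points keeps $y_t$ close to the witnesses.

\begin{lemma}\label{l:cut}
Let $y\in B$ and $r\geq0$. For every $i\in I$, let $x^i\in B$ satisfy
$\|y-x^i\|^2\leq rD^2$, and set $v^i=\lmo_i(x^i-y)$. Set
$H=\menge{p\in B}{(\forall i\in I)\;\scal{y-x^i}{p-v^i}\leq0}$. Then
$C\subset H$ and, for all $p\in H$, $\gamma\in[0,1]$, and $i\in I$,
\[
\|(1-\gamma)(y-x^i)+\gamma(p-v^i)\|^2\leq\max\{\gamma,(1-\gamma)r\}\,D^2.
\]
\end{lemma}
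\begin{proof}
The definition of $v^i$ says that $\scal{y-x^i}{p-v^i}\leq0$ for every
$p\in C_i$, so $C\subset H$. For $p\in H$, the cross term in the square is
nonpositive and $\|p-v^i\|\leq D$. Hence the square is at most
$\big((1-\gamma)\cdot(1-\gamma)r+\gamma\cdot\gamma\big)D^2$. The factor in
parentheses is a convex combination of $(1-\gamma)r$ and $\gamma$.
\end{proof}

In particular, $H_t$ is nonempty and weakly compact, so $p_t$ exists.

\begin{proposition}\label{p:feas}
Suppose that $\gamma_t^{-1}\leq\gamma_{t-1}^{-1}+1$ for every $t\geq1$.
Then, for any choice of the points $p_t\in H_t$ in Algorithm~\ref{alg:1},
\[
(\forall t\geq1)\quad
V(y_t)^2\leq\max_{i\in I}\|y_t-x_t^i\|^2\leq\gamma_{t-1}D^2.
\]
\end{proposition}
\begin{proof}
The first inequality holds since $x_t^i\in C_i$. The second is immediate
for $t=1$. The hypothesis reads $(1-\gamma_t)\gamma_{t-1}\leq\gamma_t$, so
Lemma~\ref{l:cut} with $r=\gamma_{t-1}$ gives the inductive step.
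\end{proof}

\begin{lemma}\label{l:desc}
The iterates of Algorithm~\ref{alg:1} satisfy $G(y_t)\leq g_t$ and
\begin{equation}\label{e:desc}
h(y_{t+1})\leq h(y_t)-\gamma_tg_t+\gamma_t^2LD^2/2.
\end{equation}
Moreover, $h(y_t)\leq LD^2$ for every $t\geq1$.
\end{lemma}
\begin{proof}
The first claim follows from $C\subset H_t$, and \eqref{e:desc} from
\eqref{e:smooth}. Lemma~\ref{l:Gh} then gives $g_t\geq h(y_t)-LD^2/2$, so
$h(y_{t+1})\leq(1-\gamma_t)h(y_t)+\gamma_tLD^2$. Since $\gamma_0=1$, the
last claim follows by induction.
\end{proof}

\section{Convergence of Algorithm~\ref{alg:1}}\label{sec:3}

Proposition~\ref{p:feas} controls feasibility with no reference to $f$. The
objective can therefore be analyzed almost as if there were a single set.

\subsection{Convex setting}

Because $p_t$ may be any point of $H_t$, we can also select it by an
accelerated scheme, such as that of \cite{Ausl06}; compare \cite{Cao24}.

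\begin{theorem}\label{t:convex}
Let $f$ be convex and set $\gamma_t=2/(t+2)$. Then, for every $t\geq1$,
Algorithm~\ref{alg:1} satisfies
\[
V(y_t)^2\leq\frac{2D^2}{t+1}\quad\text{and}\quad
h(y_t)\leq\frac{2LD^2}{t+1}.
\]
Suppose instead that $p_{-1}=y_0$ and that Line~\ref{a:p} is replaced by
\[
z_t=(1-\gamma_t)y_t+\gamma_tp_{t-1},\qquad
p_t=\proj_{H_t}\Big(p_{t-1}-\frac{t+1}{2L}\nabla f(z_t)\Big).
\]
Then the same bound on $V(y_t)$ holds, and $h(y_t)\leq2LD^2/(t(t+1))$.
\end{theorem}
\begin{proof}
Both bounds on $V$ follow from Proposition~\ref{p:feas}. For the first
method, convexity gives $g_t\geq G(y_t)\geq h(y_t)$. Multiplying
\eqref{e:desc} by $(t+1)(t+2)$ yields
\[
(t+1)(t+2)h(y_{t+1})\leq t(t+1)h(y_t)+2LD^2,
\]
which telescopes to the claim.

For the second method, set $\mu_t=2L/(t+1)\geq L\gamma_t$, and let
$\ell_t\leq f$ be the linearization of $f$ at $z_t$. The point $p_t$
minimizes the $\mu_t$-strongly convex function
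$\ell_t+\mu_t\|\cdot-p_{t-1}\|^2/2$ over $H_t$, and $x^*\in H_t$. Since
$y_{t+1}-z_t=\gamma_t(p_t-p_{t-1})$, \eqref{e:smooth} gives
\begin{align*}
f(y_{t+1})&\leq(1-\gamma_t)\ell_t(y_t)+\gamma_t\Big(\ell_t(p_t)
+\frac{\mu_t}2\|p_t-p_{t-1}\|^2\Big)\\
&\leq(1-\gamma_t)f(y_t)+\gamma_tf(x^*)+\frac{\gamma_t\mu_t}2
\big(\|x^*-p_{t-1}\|^2-\|x^*-p_t\|^2\big).
\end{align*}
Subtract $f(x^*)$, multiply by $(t+1)(t+2)$, and telescope. This gives
$t(t+1)h(y_t)\leq2L\|x^*-y_0\|^2$.
\end{proof}

The rate $1/t^2$ does not contradict the lower bounds of
\cite{Jagg13,Lan13}, which concern feasible iterates.

\subsection{Nonconvex setting}

\begin{theorem}\label{t:nconv}
Let $a\in[1/2,1]$ and set $\gamma_t=(t+1)^{-a}$ in Algorithm~\ref{alg:1}.
For $t\geq1$, let $\widehat y_t$ be the first iterate $y_k$ with
$t\leq k<2t$ and $g_k\leq4LD^2t^{a-1}$, and let $\widehat y_t=y_{2t}$ if
there is none. Then
\begin{equation}\label{e:rate}
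G(\widehat y_t)\leq\frac{4LD^2}{t^{1-a}}\quad\text{and}\quad
V(\widehat y_t)\leq\frac D{t^{a/2}}.
\end{equation}
In particular, if $a<1$, every accumulation point of
$(\widehat y_t)_{t\geq1}$ is a stationary point of \eqref{e:p}.
\end{theorem}
\begin{proof}
Since $(t+1)^a\leq t^a+1$, Proposition~\ref{p:feas} gives
$V(y_k)^2\leq k^{-a}D^2\leq t^{-a}D^2$ for all $k\geq t$. If some
$k\in\{t,\ldots,2t-1\}$ passes the test, the bound on $G$ follows from
$G(y_k)\leq g_k$. Suppose that none does. For these $k$ we have
$\gamma_k\geq t^{-a}/2$ and $\gamma_k^2\leq1/t$. Summing \eqref{e:desc} and
using $h(y_t)\leq LD^2$, we find
\[
h(y_{2t})\leq LD^2-4LD^2t^{a-1}\cdot\frac{t^{1-a}}2+\frac{LD^2}2
=-\frac{LD^2}2.
\]
Lemma~\ref{l:Gh} now yields $G(y_{2t})\leq0$.
\end{proof}

\begin{corollary}\label{c:eb}
Suppose that \eqref{e:eb} holds, set $M=\sup_{y\in B}\|\nabla f(y)\|$, and
take $a=2/3$. Then
\[
\dist_C(\widehat y_t)\leq\frac{\sigma D}{t^{1/3}}\quad\text{and}\quad
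|G(\widehat y_t)|\leq\frac{\max\{4LD^2,\sigma MD\}}{t^{1/3}}.
\]
\end{corollary}
\begin{proof}
Combine \eqref{e:rate} with
$G(y)\geq\scal{\nabla f(y)}{y-\proj_Cy}\geq-M\dist_C(y)$.
\end{proof}

\begin{remark}
There is also an averaged bound, in the style of \cite{Wood25}. Take
$a=1/2$, divide \eqref{e:desc} by $\gamma_t$, and sum by parts. The signed
gaps then satisfy
\[
\frac1t\sum_{k=0}^{t-1}G(y_k)\leq\frac1t\sum_{k=0}^{t-1}g_k
\leq\frac{\sup f(B)-\inf f(B)+LD^2}{\sqrt t}.
\]
This uses only the upper estimate on $f(z)$ in \eqref{e:smooth}.
\end{remark}

\subsection{Calling the two oracles at different frequencies}

A cut remains useful until the step sizes taken since it was computed add
up to about $\rho^{-2}$. For a gradient, the corresponding sum is about
$\kappa^{-1}$. Algorithm~\ref{alg:2} refreshes each of them only when
needed.

\begin{algorithm}[ht]
\caption{Variant with separate oracle schedules}\label{alg:2}
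\begin{algorithmic}[1]
\REQUIRE Point $\bar y\in B$, accuracies $\eps,\delta>0$, and $\kappa,\rho$
as in \eqref{e:kr}
\STATE Let $n_1$ and $n_2$ be the least powers of two with $n_1\geq\rho^2$
and $n_2\geq4\kappa$
\STATE $\gamma\leftarrow1/\max\{n_1,n_2\}$ and $T\leftarrow n_2/\gamma$
\STATE Starting with all points equal to $\bar y$, run $n_1$ iterations of
Algorithm~\ref{alg:1} with $\gamma_t=1/(t+1)$ and with every gradient
replaced by $\nabla f(\bar y)$; call the result $y_0,(x_0^i)_{i\in I}$
\label{a:warm}
\FOR{$t=0,\ldots,T-1$}
\STATE If $tn_1\gamma\in\NN$, compute $(v^i)_{i\in I}$ and $H$ from
$y_t,(x_t^i)_{i\in I}$ as in Lemma~\ref{l:cut}
\STATE If $tn_2\gamma\in\NN$, set $d\leftarrow\nabla f(y_t)$
\STATE Choose $p_t\in\Argmin_{p\in H}\scal dp$
\STATE If $\scal d{y_t-p_t}\leq3\eps/4$, \textbf{return} $y_t$\label{a:stop}
\STATE $y_{t+1}\leftarrow(1-\gamma)y_t+\gamma p_t$, and
$x_{t+1}^i\leftarrow(1-\gamma)x_t^i+\gamma v^i$ for every $i\in I$
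\ENDFOR
\RETURN $y_T$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{t:two}
Let $\kappa,\rho\geq1$. Algorithm~\ref{alg:2} returns an
$(\eps,\delta)$-stationary point after at most $65\kappa^2$ gradient
evaluations and at most $18\kappa\rho^2$ calls to each $\lmo_i$.
\end{theorem}
\begin{proof}
The cuts are refreshed every $1/(n_1\gamma)$ steps and the gradient every
$1/(n_2\gamma)$ steps; both numbers are integers. Hence there are at most
$1+n_2^2$ gradient evaluations and $n_1(1+n_2)$ calls to each LMO. The
stated counts follow from $n_1<2\rho^2$ and $n_2<8\kappa$.

We claim that $\|y_t-x_t^i\|^2\leq D^2/n_1\leq\delta^2$ for all $t$ and
$i$. For $t=0$ this is Proposition~\ref{p:feas}. For $t\geq1$, let $s<t$ be
the last step before $t$ at which the cuts were refreshed, and set
$\Gamma=1-(1-\gamma)^{t-s}\leq(t-s)\gamma\leq1/n_1$. Since $H$ is convex,
there exists $p\in H$ such that
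\[
y_t-x_t^i=(1-\Gamma)(y_s-x_s^i)+\Gamma(p-v^i).
\]
The claim follows by induction from Lemma~\ref{l:cut} with $r=1/n_1$. As
$x_t^i\in C_i$, every iterate satisfies $V(y_t)\leq\delta$.

Each point $p$ selected during Line~\ref{a:warm} satisfies
$\scal{\nabla f(\bar y)}{p-x^*}\leq0$, and $y_0$ is the average of these
points. Two applications of \eqref{e:smooth} give
\[
f(y_0)\leq f(\bar y)+\scal{\nabla f(\bar y)}{x^*-\bar y}+LD^2/2
\leq f(x^*)+LD^2.
\]

At step $t$, the vector $d$ is the gradient at a point within $D/n_2$ of
$y_t$. Thus, for every $p\in B$,
\begin{equation}\label{e:stale}
|\scal{\nabla f(y_t)-d}{y_t-p}|\leq LD^2/n_2\leq\eps/4.
\end{equation}
If the algorithm stops in Line~\ref{a:stop}, then $C\subset H$ and
\eqref{e:stale} give $G(y_t)\leq\eps$. Otherwise, \eqref{e:smooth},
\eqref{e:stale}, and $\gamma LD^2/2\leq\eps/8$ show that each step decreases
$f$ by at least $\gamma(3/4-1/4-1/8)\eps=3\gamma\eps/8$. The total decrease
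is at least $3n_2\eps/8\geq3LD^2/2$. Hence $h(y_T)\leq-LD^2/2$, and
$G(y_T)\leq0$ by Lemma~\ref{l:Gh}.
\end{proof}

\section{Lower bounds}\label{sec:4}

In this section, an \emph{algorithm} is any measurable, possibly randomized
procedure which is given $\HH=\RR^n$, $m$, $B$, $L$, $\eps$, and $\delta$.
It adaptively makes \emph{first-order queries}, which return
$(f(y),\nabla f(y))$ at any $y\in\HH$, and calls to the oracles $\lmo_i$,
which return the minimizer of least norm. It then outputs any point of
$\HH$. We impose no span or convex hull condition.

\begin{theorem}\label{t:lower}
There is an absolute constant $c_0>0$ with the following property. Let
$m\geq2$, let $Q\in\NN$, let $L,D,\eps,\delta>0$ satisfy
$\min\{\kappa,\rho\}\geq1/c_0$, and let $n$ be sufficiently large. For each
task below, there is a distribution over instances of \eqref{e:p} in
$\RR^n$, with $B=B(0;D/2)$ and $\nabla f$ globally $L$-Lipschitz, on which
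every algorithm making at most $Q$ queries in total fails with probability
at least $1/2$.
\begin{enumerate}
\item\label{t:i} Find an $(\eps,\delta)$-stationary point using at most
$c_0m\kappa\rho^2$ LMO calls.
\item\label{t:ii} For linear $f$, find $y$ with $h(y)\leq\eps$ and
$V(y)\leq\delta$ using at most $c_0m\rho^2$ LMO calls.
\item\label{t:iii} Find an $(\eps,\delta)$-stationary point using at most
$c_0\kappa^2$ first-order queries.
\end{enumerate}
In every instance used for \ref{t:i}, the relative interiors of the sets
intersect, $\|\nabla f\|\leq LD$, and \eqref{e:eb} holds with
$\sigma=\sqrt m\,(1+\rho/\kappa)/c_0$.
\end{theorem}

The number $Q$ is arbitrary and affects only the dimension.
Theorems~\ref{t:two} and~\ref{t:lower} together prove \eqref{e:main}. They
have three consequences for methods which use one gradient and one LMO call
per set in each iteration. First, the accuracies in \eqref{e:rate} satisfy
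$\kappa\rho^2=t/4$, so Theorem~\ref{t:nconv} is optimal up to a constant
for each $a\in\left[1/2,1\right[$. Second, taking $m=2$ and $\kappa=\rho$
shows that the rate $t^{-1/3}$ in Corollary~\ref{c:eb} cannot be improved
uniformly over instances with bounded $L$, $D$, $M$, and $\sigma$. Third,
by \ref{t:ii}, the feasibility rate in Theorem~\ref{t:convex} is optimal.

Rescaling the variable and the objective preserves $\kappa$, $\rho$, and
$\sigma$. It therefore suffices to treat one convenient pair $(L,D)$ for
each $(\kappa,\rho)$.

\subsection{Hiding random directions}

We use the random rotation argument of \cite{Carm20,Wood17} in the
following form. Let $(q_j)_{j\in J}$ be a finite family consisting of one
or two independent, uniformly random orthonormal systems, each in a fixed
subspace of dimension at least $n_0+|J|$. Let $\zeta$ be an independent
random variable which includes the algorithm's random seed.

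A \emph{simulation} answers the algorithm's queries while maintaining a
growing set of \emph{revealed} vectors, whose initial index set is fixed.
On each query, it first reveals further vectors, whose indices depend only
on $\zeta$ and the queries and answers so far. It then gives an answer
which depends only on these data and the revealed vectors. We regard the
output as a final query, and we may assume that the algorithm respects its
budgets whatever answers it receives. A query $y$ is \emph{$\theta$-blind}
if $|\scal{q_j}y|\leq\theta\|y\|$ for every $q_j$ which is unrevealed when
the query is made.

\begin{lemma}\label{l:blind}
Let $\theta>0$. In a simulation with at most $Q+1$ queries, all queries are
$\theta$-blind with probability at least
$1-2(Q+1)|J|e^{-n_0\theta^2/2}$.
\end{lemma}
\begin{proof}
Fix $t$ and $J'\subset J$. Consider the event that a $t$th query is made and
that the revealed indices at that time are exactly $J'$. This event, and
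the query $y$ on this event, are functions of $\zeta$ and
$(q_j)_{j\in J'}$: run the simulation, and abort if it reveals another
index. Conditionally on these variables, each $q_j$ with $j\notin J'$ is
uniform on the unit sphere of a subspace of dimension at least $n_0$. A
spherical cap of height $\theta$ above the origin has normalized measure at
most $e^{-n_0\theta^2/2}$ \cite[Lemma~2.2]{Ball97}. Hence
$|\scal{q_j}y|>\theta\|y\|$ has conditional probability at most
$2e^{-n_0\theta^2/2}$. Sum over the disjoint events indexed by $J'$, and
then over $j$ and $t$.
\end{proof}

Suppose that a simulation answers every blind query correctly. Then, for
large $n$, with probability at least $3/4$ all of its queries are blind and
it coincides with the true run for as long as it lasts.

\subsection{The sets}

The instance has $K$ stages. In stage $k$, the objective rewards movement
in a direction $\su_k$. Feasibility forces a simultaneous movement in a
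hidden direction $\sw_k$, and the objective discloses $\su_{k+1}$ only
after such a movement. One randomly chosen set discloses $\sw_k$, but each
set first returns $N$ uninformative points.

We normalize $B=B(0;8)$, so $D=16$. Fix an integer $K\geq1$, suppose that
$\delta\leq1/128$, and set
\begin{equation}\label{e:par}
N=\lfloor(128\delta)^{-2}\rfloor,\quad
\alpha=\max\{1/K,48\delta\}\leq1,\quad P=K(N+1),\quad
\tau=\frac\delta{P\sqrt K}.
\end{equation}
Split $\HH=S\oplus E$ into fixed orthogonal subspaces of dimension at least
$\lfloor n/2\rfloor$. Independently and uniformly, draw
\begin{itemize}
\item an orthonormal system $(\su_k,\sw_k)_{1\leq k\leq K}$ in $S$;
\item an orthonormal system $(\se^i_{k,l})$ in $E$, where $1\leq i<m$,
$1\leq k\leq K$, and $1\leq l\leq N$;
\item indices $i_1,\ldots,i_K\in\{1,\ldots,m-1\}$.
\end{itemize}
Write $u_k=\scal{\su_k}\cdot$, $w_k=\scal{\sw_k}\cdot$, and
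$\Delta_k=u_k-\alpha w_k$. Let $\Pi_k$ be the projection onto the span of
$\su_1,\ldots,\su_k,\sw_1,\ldots,\sw_{k-1}$, and define
\[
Z_k=\Big\{\sum_{j\leq k}z_j(\sw_j+\alpha\su_j)\;\Big|\;
\sum_{j\leq k}z_j^2\leq16\Big\},\qquad Z=Z_K,\qquad Y_k=\Pi_kZ.
\]
Note that $\Pi_kZ_{k'}=\Pi_kY_{k'}=Y_k$ whenever $k'\geq k$. For $i<m$,
$1\leq k\leq K$, and $1\leq l\leq N+1$, set $\nu(k,l)=(k-1)(N+1)+l$ and
define the \emph{pieces}
\[
A^i_{\nu(k,l)}=\begin{cases}
Y_k+\se^i_{k,l}&\text{if }l\leq N,\\
Y_k&\text{if }l=N+1\text{ and }i\neq i_k,\\
Z_k&\text{if }l=N+1\text{ and }i=i_k,
\end{cases}
\qquad\qquad A^i_{P+1}=Z.
\]
With the decreasing radii
$\beta_\nu=\delta(2-(\nu-1)/P)\in[\delta,2\delta]$, let
\begin{equation}\label{e:sets}
C_i=\conv\bigcup_{\nu=1}^{P+1}\big(A^i_\nu+B(0;\beta_\nu)\big)
\quad(i<m),\qquad C_m=S\cap B.
\end{equation}
Points of the pieces have norm at most $\sqrt{33}$. So, for $i<m$,
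\begin{equation}\label{e:incl}
Z+B(0;\delta)\subset C_i\subset B(0;7).
\end{equation}
In particular, $Z\subset C$, and the origin lies in the relative interior
of every set.

\begin{lemma}\label{l:geom}
Let $y\in\HH$.
\begin{enumerate}
\item\label{g:i} If $V(y)\leq\delta$, then $\|y\|\leq8$ and
$|\Delta_k(y)|\leq\alpha/4$ for every $k$.
\item\label{g:ii} We have $\dist_C(y)\leq(2\Lambda+1)V(y)$, where
$\Lambda=\sqrt m\,(8\alpha\sqrt N+3)+7$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $\eta=V(y)$. Since $C_m\subset S$, we have $\|\proj_Ey\|\leq\eta$. For
$i<m$, write $y=x^i+\xi^i$, where $\|\xi^i\|\leq\eta+2\delta$ and $x^i$ is
a convex combination, with weights $\lambda^i_\nu$, of one point from each
piece $A^i_\nu$. Then
\[
\sum_{k\leq K}\sum_{l\leq N}(\lambda^i_{\nu(k,l)})^2
=\|\proj_Ex^i\|^2\leq4(\eta+\delta)^2.
\]
If $i_k=i$, then $\Delta_k$ vanishes on every piece of $C_i$ except the
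pieces $A^i_{\nu(k,l)}$ with $l\leq N$, on which $|\Delta_k|\leq4\alpha$.
By the Cauchy-Schwarz inequality,
$\Delta_k(x^i)^2\leq16\alpha^2N\sum_{l\leq N}(\lambda^i_{\nu(k,l)})^2$. The
functionals $\Delta_k$ are represented by orthogonal vectors of norm at
most $\sqrt2$. Therefore
\begin{equation}\label{e:Delta}
\Big(\sum_{k\colon i_k=i}\Delta_k(y)^2\Big)^{1/2}
\leq8\alpha\sqrt N(\eta+\delta)+\sqrt2\,\|\xi^i\|
\leq(8\alpha\sqrt N+3)(\eta+\delta).
\end{equation}

\ref{g:i}: The norm bound follows from \eqref{e:incl}. By \eqref{e:par},
the right side of \eqref{e:Delta} is at most
$16\alpha\sqrt N\delta+6\delta\leq\alpha/8+\alpha/8$.

\ref{g:ii}: The point $z=\sum_kw_k(x^1)(\sw_k+\alpha\su_k)$ lies in $Z$,
and $x^1-z=\sum_k\Delta_k(x^1)\su_k+\proj_Ex^1$. Summing the squares of
\eqref{e:Delta} over $i$, we obtain
\[
\|y-z\|\leq(1+\sqrt2)\|\xi^1\|+\Big(\sum_k\Delta_k(y)^2\Big)^{1/2}
+2(\eta+\delta)\leq\Lambda(\eta+\delta).
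\]
We finish with Robinson's argument \cite{Robi75}. Set $y'=\proj_Sy$ and
$y''=(\delta y'+2\eta z)/(\delta+2\eta)$. For $i<m$, we can write
$y'=x+2\eta b$ with $x\in C_i$ and $\|b\|\leq1$. Then $y''$ is a convex
combination of $x$ and $z+\delta b$, so $y''\in C_i$ by \eqref{e:incl}.
Also, $y''\in S\cap C_1\subset C_m$. Hence $y''\in C$. Since
$\|y'-z\|\leq\|y-z\|$,
\[
\|y-y''\|\leq\eta+\frac{2\eta}{\delta+2\eta}\Lambda(\eta+\delta)
\leq(2\Lambda+1)\eta.\qedhere
\]
\end{proof}

\subsection{The objective}

Fix a smooth nondecreasing function
$\psi\colon\left[0,+\infty\right[\to[0,1]$ with $\psi(s)=s$ for $s\leq1/2$
and $\psi(s)=1$ for $s\geq1$. Let $\chi$ be a smooth radial function on
$\HH$, with a fixed profile, which equals $1$ on $B(0;9)$ and vanishes
outside $B(0;10)$. Define the following functions on $\HH$:
\[
\widehat w_j=\max\{w_j-\tau,0\},\qquad
s_k=\sum_{j\geq k}\widehat w_j^{\,2},\qquad
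\psi_0=1,\qquad\psi_k=\psi(s_k)\quad(1\leq k\leq K),
\]
\begin{equation}\label{e:f}
\varphi=-\frac1K\sum_{k=1}^K\Big(18\psi_k
+(\psi_{k-1}-\psi_k)\frac{u_k}\alpha\Big),\qquad f=\chi\varphi.
\end{equation}

\begin{lemma}\label{l:obj}
The function $f$ in \eqref{e:f} has the following properties.
\begin{enumerate}
\item\label{o:i} There is an absolute constant $L_0$ such that
$\|\nabla f\|\leq L_0$ and $\nabla f$ is $L_0$-Lipschitz on $\HH$.
\item\label{o:ii} If $V(y)\leq\delta$ and $w_K(y)\leq\tau$, then
$G(y)\geq1/(4K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{o:i}: Restrict all functions to a unit-speed segment in $B(0;10)$,
where they are $C^1$ and piecewise $C^2$. Dots denote derivatives along the
segment, and ``bounded'' means bounded by an absolute constant. The
functions $b_j=\widehat w_j^{\,2}$ satisfy
\[
\sum_jb_j\leq100,\qquad\sum_j|\dot b_j|\leq20,\qquad
\sum_j|\ddot b_j|\leq2.
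\]
Hence $s_k$, $\psi_k$, and (for $k\geq2$)
$R_k=\int_0^1\psi'(s_k+rb_{k-1})\,dr$ are bounded, together with their
first two derivatives. Set $\pi_k=\psi_{k-1}-\psi_k$. Since
$\pi_k=b_{k-1}R_k$ for $k\geq2$, the sum
$\sum_k(|\pi_k|+|\dot\pi_k|+|\ddot\pi_k|)$ is bounded. Now $|u_k|\leq10$,
$|\dot u_k|\leq1$, $\ddot u_k=0$, and $K\alpha\geq1$, so $\varphi$,
$\dot\varphi$, and $\ddot\varphi$ are bounded. It follows that $|\dot f|$
and $|\ddot f|$ are at most an absolute constant $L_0$ along every line in
$\HH$. Thus $\|\nabla f\|\leq L_0$ and both functions
$L_0\|\cdot\|^2/2\pm f$ are convex, which proves the claim.

\ref{o:ii}: By Lemma~\ref{l:geom}\ref{g:i}, $f=\varphi$ near $y$ and
$|u_k(y)|/\alpha\leq8+1/4$. Evaluating at $y$, with $u_{K+1}=0$, we have
\[
-K\frac{\partial\varphi}{\partial u_j}=\frac{\pi_j}\alpha\geq0,\qquad
-K\frac{\partial\varphi}{\partial w_j}=2\widehat w_j\sum_{k\leq j}
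\Big(18+\frac{u_{k+1}-u_k}\alpha\Big)\psi'(s_k)
\geq2\widehat w_j\sum_{k\leq j}\psi'(s_k)\geq0.
\]
The sequence $(s_k)$ is nonincreasing and $s_K=0$. Let $k_0$ be the least
index with $s_{k_0}<1$, and let $k_1\geq k_0$ be the least index with
$s_{k_1}\leq1/2$. Both partial derivatives above vanish for $j<k_0$. Define
\[
z_j=0\quad(j<k_0),\qquad
z_j=\tau+2\widehat w_j+\mathbf 1_{j=k_1}\quad(j\geq k_0).
\]
Then $\|z\|\leq\tau\sqrt K+2+1\leq4$, so
$v=\sum_jz_j(\sw_j+\alpha\su_j)\in Z\subset C$. Since
$w_j\leq\tau+\widehat w_j$, for $j\geq k_0$ we have
\[
w_j(v-y)\geq\widehat w_j+\mathbf 1_{j=k_1}\quad\text{and}\quad
\frac{u_j(v-y)}\alpha=w_j(v-y)-\frac{\Delta_j(y)}\alpha
\geq\mathbf 1_{j=k_1}-\frac14.
\]
Finally, $\psi'(s_{k_1})=1$, $\pi_{k_1}\geq1/2-s_{k_1}$, and
$\sum_j\pi_j=1$. Therefore
\[
K\scal{\nabla f(y)}{y-v}\geq\sum_{j\geq k_1}2\widehat w_j^{\,2}
+\pi_{k_1}-\frac14\geq2s_{k_1}+\frac12-s_{k_1}-\frac14\geq\frac14.\qedhere
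\]
\end{proof}

\subsection{Counting LMO calls}

\begin{proposition}\label{p:hide}
Let $n$ be sufficiently large, and consider the random instance
\eqref{e:sets}--\eqref{e:f}. Suppose that an algorithm makes at most $Q$
queries, of which at most $KN(m-1)/16$ are LMO calls. With probability at
least $1/2$, its output $y$ satisfies $|w_K(y)|\leq\tau\|y\|/20$.
\end{proposition}
\begin{proof}
We construct a simulation in which $\zeta$ consists of the seed and
$(i_k)_{k\leq K}$, and we take $\theta=\tau/20$. The simulation has stages
$k=1,\ldots,K$. For $i<m$, the counter $l_i$ records the calls to $\lmo_i$
in the current stage. During stage $k$, the revealed vectors are all
vectors belonging to earlier stages, the vector $\su_k$, and the vectors
$\se^i_{k,l}$ with $l\leq l_i$. Queries are answered as follows.
\begin{itemize}
\item A first-order query is answered using \eqref{e:f} with $\widehat w_j$
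replaced by $0$ for all $j\geq k$. This function involves only
$u_1,\ldots,u_k$, $w_1,\ldots,w_{k-1}$, and the norm.
\item A call to $\lmo_m$ is answered exactly, since $C_m$ is not random.
\item On a call $\lmo_i(c)$ with $i<m$, increase $l_i$ by one and set
$\nu=\nu(k,\min\{l_i,N+1\})$. If $i=i_k$ and $l_i=N+1$, the stage ends: we
reveal all of its vectors, as well as $\su_{k+1}$ if $k<K$, and reset the
counters. The answer is $0$ if $c=0$. Otherwise, it is the least-norm
minimizer of $\scal c\cdot$ over
$\conv\bigcup_{\nu'\leq\nu}(A^i_{\nu'}+B(0;\beta_{\nu'}))$.
\end{itemize}
The simulation stops if stage $K$ ends. Every answer involves only $\zeta$
and revealed vectors, so Lemma~\ref{l:blind} applies.

We check that blind queries are answered correctly. Let $y$ be a blind
first-order query. If $\|y\|>10$, the true and simulated functions both
vanish near $y$. Otherwise, $|w_j(y)|\leq\tau/2$ for all $j\geq k$, so the
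two functions agree near $y$.

Now consider a blind call $\lmo_i(c)$ with $i<m$. The answer is correct for
$c=0$ because $0\in C_i$, so assume that $\|c\|=1$. Let $A=A^i_{\nu'}$ with
$\nu'\geq\nu$. Then $\Pi_kA=Y_k$. Moreover, for $x\in A$, the vector
$x-\Pi_kx$ is a combination of vectors which were unrevealed when the call
was made, and the absolute values of its coefficients sum to at most
$8\sqrt K+1$. Hence
\[
\Big|\min_{x\in A}\scal cx-\min_{x\in Y_k}\scal cx\Big|
\leq\frac{9\sqrt K\tau}{20}<\frac\delta{2P}.
\]
Adding the ball $B(0;\beta_{\nu'})$ lowers the minimum by $\beta_{\nu'}$,
and $\beta_\nu-\beta_{\nu'}\geq\delta/P$ for $\nu'>\nu$. So every enlarged
piece after the $\nu$th has a strictly larger minimum than the $\nu$th. The
true and simulated problems thus have the same set of minimizers.

It remains to count. Let $r_k$ be the number of counters which are at least
$N+1$ when stage $k$ ends, with $r_k=+\infty$ if it never ends. A completed
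stage uses at least $Nr_k$ LMO calls. Condition on all random variables
except $i_k$. Consider the modified simulation in which
$A^i_{\nu(k,N+1)}=Y_k$ for every $i$ and stage $k$ never ends. It does not
depend on $i_k$, and it agrees with our simulation until $l_{i_k}$ reaches
$N+1$ in stage $k$. It fixes the order in which the counters reach $N+1$,
and $r_k$ is the rank of $i_k$ in this order ($+\infty$ if $i_k$ does not
occur). Since $i_k$ is uniform,
\[
\mathbb P\big(r_k\leq(m-1)/8\big)\leq1/8.
\]
By Markov's inequality, with probability at least $3/4$, more than $K/2$ of
the stages have $r_k>(m-1)/8$. In that case, ending all $K$ stages would
take more than $KN(m-1)/16$ calls, so $\sw_K$ is never revealed. By
Lemma~\ref{l:blind}, with probability at least $3/4$ all queries, including
the output, are blind. On the intersection of these two events, the
simulation is the true run and $|w_K(y)|\leq\theta\|y\|$.
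\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}\ref{t:i} and \ref{t:ii}]
Normalize $D=16$ and $L=L_0$, so that $\delta=16/\rho$ and
$\eps=256L_0/\kappa$. For $c_0$ small, we have $\delta\leq1/128$ and
$N=\lfloor(\rho/2048)^2\rfloor\geq1$.

\ref{t:i}: Take $K=\lfloor\kappa/(2048L_0)\rfloor\geq1$. Then
$1/(4K)>\eps$, and $KN(m-1)/16\geq c_0m\kappa\rho^2$ for $c_0$ small. On
the event of Proposition~\ref{p:hide}, an output with $V(y)\leq\delta$ has
$\|y\|\leq8$ and hence $w_K(y)\leq\tau$. Lemma~\ref{l:obj}\ref{o:ii} gives
$G(y)>\eps$, so the algorithm fails. The additional properties of the
instances follow from \eqref{e:incl}, Lemma~\ref{l:obj}\ref{o:i}, and
Lemma~\ref{l:geom}\ref{g:ii}, because
\[
\alpha\sqrt N\leq1+\frac1{128K\delta}=\OO(1+\rho/\kappa).
\]

\ref{t:ii}: Take $K=1$, so that $\alpha=1$, and use the objective
$f=-\eps u_1$. Since $\su_1$ is revealed from the start, first-order
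queries can be answered exactly, and Proposition~\ref{p:hide} still holds.
On its event, $V(y)\leq\delta$ implies
$u_1(y)=w_1(y)+\Delta_1(y)\leq\tau+1/4\leq1/2$. On the other hand,
$4(\su_1+\sw_1)\in C$. Thus $h(y)\geq7\eps/2$.
\end{proof}

\subsection{Counting gradients}

For the last item, we adapt the chain of Carmon, Duchi, Hinder, and Sidford
\cite{Carm20}. Our version is flat in every large coordinate, which lets us
bound the Frank-Wolfe gap rather than the gradient norm.

\begin{proof}[Proof of Theorem~\ref{t:lower}\ref{t:iii}]
Fix smooth, nonnegative, nondecreasing functions $\Psi$ and $\Phi$ on
$\RR$ as follows. The function $\Psi$ equals $0$ on
$\left]-\infty,1/2\right]$ and $1$ on $\left[1,+\infty\right[$. The
derivative $\Phi'$ equals $1$ on $[-1,1]$ and $0$ outside $[-2,2]$. For an
integer $T\geq1$, let every $C_i$ equal $B=B(0;3\sqrt T)$, and draw a
uniformly random orthonormal system $q_1,\ldots,q_T$. With $z_0=1$ and
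$z_j=\scal{q_j}y$, set
\[
\phi(y)=\sum_{j=1}^T\big(\Psi(-z_{j-1})\Phi(-z_j)
-\Psi(z_{j-1})\Phi(z_j)\big),\qquad f(y)=\chi(2y/\sqrt T)\,\phi(y).
\]
In the coordinates $z_j$, the Hessian of $\phi$ is tridiagonal with bounded
entries. Also, $|\phi|=\OO(T)$ and $\|\nabla\phi\|=\OO(\sqrt T)$. Hence
$\nabla f$ is $L_1$-Lipschitz for an absolute constant $L_1$. Normalize
$L=L_1$ and $D=6\sqrt T$, where $T=\lfloor(\kappa/(72L_1))^2\rfloor$. For
$c_0$ small, we have $T>c_0\kappa^2$, $\eps=36L_1T/\kappa<\sqrt T$, and
$\delta\leq\sqrt T$.

Suppose that $V(y)\leq\delta$ and $|z_T|<1$. Then $\|y\|\leq4\sqrt T$, so
$f=\phi$ near $y$. We have
\[
-\frac{\partial\phi}{\partial z_j}
=\Psi(z_{j-1})\Phi'(z_j)+\Psi(-z_{j-1})\Phi'(-z_j)
+\Psi'(z_j)\Phi(z_{j+1})+\Psi'(-z_j)\Phi(-z_{j+1}),
\]
where the last two terms are absent for $j=T$. All terms are nonnegative,
and they vanish if $|z_j|\geq2$. Therefore
$|\scal{\nabla f(y)}y|\leq2\sqrt T\|\nabla f(y)\|$. At the least $j\geq1$
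with $|z_j|<1$, the first two terms sum to $1$, so $\|\nabla f(y)\|\geq1$.
It follows that
\begin{equation}\label{e:big}
G(y)=\scal{\nabla f(y)}y+3\sqrt T\|\nabla f(y)\|\geq\sqrt T>\eps.
\end{equation}

Consider the simulation which answers LMO calls exactly and which, on the
$s$th first-order query, reveals $q_s$ and answers using only the first $s$
summands of $\phi$. Take $\theta=1/(20\sqrt T)$. If that query is blind,
then either $\|y\|>5\sqrt T$, in which case the cutoff vanishes near $y$,
or $|z_j|\leq1/4$ for all $j\geq s$, in which case the omitted summands
vanish near $y$. So the answer is correct. With fewer than $T$ first-order
queries, $q_T$ is never revealed. By Lemma~\ref{l:blind}, with probability
at least $3/4$ the output has $V(y)>\delta$ or $|z_T|<1$. By \eqref{e:big},
it is then not $(\eps,\delta)$-stationary.
\end{proof}

\section{Conclusion and Future Work}

Theorems~\ref{t:two} and~\ref{t:lower} determine, up to absolute constants,
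the dimension-free cost of nonconvex CG splitting for both oracles. The
gradient count has the same order as for the CG algorithm over one set
\cite{Laco16}. The price of splitting is paid in LMO calls: about $\rho^2$
calls per set for each decrease of $\eps$ in the objective. In particular,
the rate of \cite{Hars26} for SCG-type methods is within a factor
$\sqrt{\ln t}$ of the best possible.

Several questions remain. For fixed $m$, our hard instances have a bounded
error bound constant only when $\rho=\OO(\kappa)$, and we have not
determined the complexity under \eqref{e:eb} when $\rho$ is much larger
than $\kappa$. The lower bounds need high dimension, so they leave room for
faster methods on small or structured sets. Unlike SCG, our algorithms
require an enclosing ball and may evaluate $\nabla f$ outside the convex
hull of the sets. We have not tested them numerically. Finally, since
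Algorithm~\ref{alg:2} tolerates outdated cuts, it may extend to the
block-iterative setting of \cite{Hars26}.

\end{document}
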